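\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[text={17.1cm,24.6cm},centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fV}{\mathfrak V}

\begin{document}

\title{\textbf{Subsystem distance after a local operator quench\\ in general conformal field theories and in XY chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the subsystem trace distance after the insertion of an arbitrary local operator in an arbitrary unitary two-dimensional conformal field theory (CFT), rational or not. The derivation does not use replicas. When the cutoff $\e$ is removed, the distance is fixed by one chiral density matrix. For sums of primaries, Zhang and Calabrese found the value $1-q$, with $q$ the weight of the purely anti-holomorphic part. We show that in general this is only a lower bound, and we give the exact condition for equality. We also resolve the orthogonality of the reduced density matrices (RDMs). For an operator of holomorphic weight $h$, two RDMs hosting the excitation at times $s\e$ apart are at distance $[1-(1+s^2/4)^{-2h}]^{1/2}$. Their distance from the ground state differs from one by $\e^{2h}$, up to a logarithmic factor, at every central charge. For XY chains with their true dispersion relation, we obtain the scaling limit of the trace distance for all local fermionic insertions. For linear insertions we also obtain the Schatten distances, the R\'enyi entropies, and an exact formula at finite length.
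\end{abstract}

\tableofcontents

\section{Introduction}

The entanglement entropy characterizes one reduced density matrix (RDM) at a time. Out of equilibrium one also wants to know how well two RDMs can be told apart, and this is measured by their trace distance \cite{FE}. In two-dimensional conformal field theory (CFT), the trace distance is usually obtained by continuing Schatten distances from even index to index one \cite{ZRC}.

A simple non-equilibrium protocol is the local operator quench \cite{NNT,HNTW}, in which the ground state is excited at one point by an operator smeared with a cutoff $\e$. Zhang and Calabrese \cite{ZC} studied the distance between the RDMs of an interval at two times after such a quench. For a sum of primaries inserted to the left of the interval, they found that the trace distance tends either to $0$ or to $1-q$ as $\e\to0$. Here $q$ is the weight of the purely anti-holomorphic part of the operator. Their calculation selects a dominant conformal block and involves quantum dimensions, so it is suited to rational theories. They left holographic CFTs as an open problem. They also left open the description of actual spin chains, whose data matched the CFT only after the dispersion was linearized.

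Several related quantities have been studied since. Replica relative R\'enyi entropies for descendants were computed in \cite{Zhao}, where it was noticed that in rational theories they involve only holomorphic data. The plateaus of the Bures distance were obtained in \cite{ZXMHC}. Distinguishability measures for locally excited states of holographic theories were considered in \cite{KSTU}. As far as we know, the trace distance has not been determined for a general theory or a general operator, and neither has the rate at which the RDMs become orthogonal.

In this paper we obtain \emph{the trace distance for any local operator in any unitary CFT}, using only locality and the stress tensor. There are three results.
\begin{itemize}
\item The limit $\e\to0$ is given by Eq.~\eqref{main}. It proves the value $1-q$ for the operators of \cite{ZC} in all theories, including holographic ones. It also shows that every CFT has operators for which the distance is strictly larger.
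\item The jump of the distance at equal times is resolved into the universal function \eqref{cross}.
\item The RDM becomes orthogonal to that of the ground state with the universal exponent $2h$, see the two-sided bound \eqref{rate}.
\end{itemize}

We then turn to the XY chain with its true dispersion. Deviations from CFT in the critical Ising chain were already seen in \cite{CR}. A quasiparticle ansatz for the entanglement entropy was proposed and tested in \cite{EM,GE}, and distances between stationary quasiparticle states were studied in \cite{ZR}. We show that Eq.~\eqref{main} also governs the chain, and we derive closed formulas for the Majorana insertions considered in \cite{ZC}.

Section~\ref{secCFT} contains the CFT results and section~\ref{secXY} those for spin chains. In section~\ref{secIn} we move the insertion inside the interval, and we conclude in section~\ref{secCon}. Two estimates for the smeared stress tensor are proved in appendix~\ref{app}.

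\section{Operator quenches in a general two-dimensional CFT}\label{secCFT}

We first specify the setting and identify the observables that remain accessible in the interval as $\e\to0$. We then calculate the distances and their dependence on the cutoff.

\subsection{The protocol}

We use the coordinates $u=x-t$ and $v=x+t$, so that holomorphic fields depend on $u$ and move to the right. A causal diamond is a product $I\times J$ of intervals in $u$ and $v$. By a unitary CFT we mean a theory with the following standard properties, see e.g.\ \cite{KL}.
\begin{enumerate}
\item The Hilbert space $\cH$ is a countable direct sum of unitary lowest weight representations of two commuting Virasoro algebras. The vacuum $\Omega$ is unique.
\item The bounded operators in a diamond form a von Neumann algebra $\cF(I\times J)$. These algebras increase with the diamond and are covariant under M\"obius transformations of $u$ and of $v$.
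\item If $I'$ and $J'$ lie both to the left, or both to the right, of $I$ and $J$, then $\cF(I\times J)$ commutes with $Z\cF(I'\times J')Z^\dagger$. The Klein factor $Z=(1+i(-1)^F)/(1+i)$ fixes $\Omega$, commutes with the Virasoro generators, and equals $1$ in a bosonic theory.
\item The vacuum is cyclic and separating for $\cF(I\times J)$ when $I$ and $J$ are intervals or half-lines (the Reeh--Schlieder property).
\item The stress tensor is local: $e^{iT(f)}\in\cF(I\times J)$ for real $f$ supported in $I$ and any $J$, and similarly for $\bar T$.
\end{enumerate}
Here $T(f)=\sum_m f_mL_m$, with $f$ a smooth vector field on the circle $e^{i\theta}=(1+iu)/(1-iu)$. We call a finite sum of joint eigenvectors of $L_0$ and $\bar L_0$ a finite-energy vector. For real $f$, the operator $T(f)$ is essentially self-adjoint on these vectors, and \cite{GW}
\begin{equation}\label{EB}
\|L_m\xi\|\le C(1+|m|)^{3/2}\|(1+L_0)\xi\| .
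\end{equation}
We assume neither rationality nor any restriction on the central charge.

The Hamiltonian is $H=P+\bar P$, where $P,\bar P\ge0$ translate the right- and left-movers. We denote by $S_\lambda,\bar S_\lambda$ the dilatations of $u,v$, and by $Q,\bar Q$ the projections on $\ker P,\ker\bar P$. A vector in $\ker P$ is invariant under the whole holomorphic M\"obius group, so $Q\bar Q=|\Omega\rangle\langle\Omega|$.

The inserted operator $\cO$ is any finite sum of quasiprimaries and their derivatives, placed at $x=0$. If the terms have different dimensions $\Delta$, we weight each by $\e^\Delta$ so that all of them survive as $\e\to0$. The normalized state proportional to $e^{-iHt}e^{-\e H}\cO(0)\Omega$ is then
\begin{equation}
\Psi(t)=U_t\Psi,\qquad U_t=e^{-iHt}S_\e\bar S_\e ,
\end{equation}
where $\Psi$ is a fixed finite-energy vector, namely the state at $\e=1$ and $t=0$.

The group of translations and dilatations has a single irreducible representation with $P>0$. Therefore $(1-Q)\cH=L^2(\mathbb R_+,dk)\otimes M$ for a multiplicity space $M$, with $P=k$ and $(S_\lambda\chi)(k)=\lambda^{1/2}\chi(\lambda k)$. Scale covariance fixes the wave function of any term of $\cO$ with holomorphic weight $h>0$, whether or not it is primary:
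\begin{equation}\label{wave}
\Psi=Q\Psi+\sum_{h>0}\chi_h\otimes e_h,\qquad \chi_h(k)=\frac{2^h}{\sqrt{\Gamma(2h)}}\,k^{h-\frac12}e^{-k}.
\end{equation}
The weight of the purely anti-holomorphic part is $q=\|Q\Psi\|^2$.

The subsystem is $A=(a,b)$, with $0<a<b$ in this section. In the continuum, the RDM $\rho_A(t)$ is the restriction of the state to $\cM=\cF(A\times A)$. We write $\omega_\xi(X)=\langle\xi,X\xi\rangle$, and $\|\phi\|_{\cM}$ for the supremum of $|\phi(X)|$ over contractions $X\in\cM$. The trace distance is
\begin{equation}
D_A(t_1,t_2)=\tfrac12\|\omega_{\Psi(t_1)}-\omega_{\Psi(t_2)}\|_{\cM},
\end{equation}
which for a matrix algebra is $\frac12\tr|\rho_A(t_1)-\rho_A(t_2)|$. The distance of $\rho_A(t)$ from the ground state RDM $\rho_{A,0}$ is denoted by $D_A(t)$.

By covariance,
\begin{equation}\label{IJ}
U_t^\dagger\cM U_t=\cF(I_\e\times J_\e),\qquad I_\e=\Big(\frac{a-t}\e,\frac{b-t}\e\Big),\quad J_\e=\Big(\frac{a+t}\e,\frac{b+t}\e\Big).
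\end{equation}
The time $t\ge0$ may depend on $\e$. We say that the right-mover is \emph{inside} if $I_\e$ eventually contains every bounded interval, and \emph{outside} if it is eventually disjoint from every bounded interval. This leaves out only the times within $O(\e)$ of $a$ or $b$. The same words apply to the left-mover and $J_\e$. For $a>0$ the left-mover is always outside.

\subsection{The chiral observables}\label{secChiral}

Let $\fV$ be the von Neumann algebra generated by the $e^{iT(f)}$ with $f$ compactly supported on the line. We show that it contains the translations and dilatations of $u$, by an approximation of the kind used in \cite{CW}. For an eigenvector $\xi$ of $L_0$ the vectors $L_m\xi$ are orthogonal, so \eqref{EB} gives
\begin{equation}
\|T(f)\xi\|^2\le C_\xi\sum_m(1+|m|)^3|f_m|^2 .
\end{equation}
A functional that is continuous in this Sobolev norm and vanishes on all compactly supported $f$ is a distribution supported at $u=\infty$. It contains no derivative of the delta function, because $\sum_m m^2(1+|m|)^{-3}$ diverges. Hence every smooth vector field vanishing at that point of the circle is a limit of compactly supported ones. The corresponding operators converge on a common core, so their exponentials converge strongly \cite{RS}. Using also the irreducibility of $L^2(\mathbb R_+)$, we get
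\begin{equation}\label{inner}
e^{-iPs},\ S_\lambda,\ Q\in\fV,\qquad X\otimes1\in\fV\ \text{ for every bounded $X$ on } L^2(\mathbb R_+).
\end{equation}

Following Rehren \cite{Rehren}, let $\fR(I)$ consist of the elements of $\cF(I\times J)$ that commute with the anti-holomorphic M\"obius group. By covariance it does not depend on $J$. Let $\fR\supset\fV$ be the algebra generated by all $\fR(I)$ with $I$ bounded. We define $\fL$ in the same way for the left-movers, starting from $Z\cF Z^\dagger$. Since the spectator interval can be moved freely, property 3 shows that $\fR$ and $\fL$ commute.

The next two facts are known \cite{Rehren,Tanimoto}, and we recall their derivation. First, $\fR\Omega$ is dense in $\cH_R=\ker\bar P$. To see this, take $B\in\cF(I\times J)$ with $0\in J$, and let $x$ be a weak limit point of $\bar S_\lambda B\bar S_\lambda^\dagger$ as $\lambda\to0$. Then $x\in\cF(I\times J)$, and $x\Omega=\bar QB\Omega$ because $\bar S_\lambda\to\bar Q$ weakly. A small anti-holomorphic M\"obius transformation changes $x$ by a local operator that annihilates $\Omega$, and hence vanishes. So $x\in\fR(I)$, and density follows from the cyclicity of $\Omega$. Likewise $\fL\Omega$ is dense in $\cH_L=\ker P$.

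Second, $Q\bar Q=|\Omega\rangle\langle\Omega|$ gives $\omega_\Omega(xy)=\omega_\Omega(x)\omega_\Omega(y)$ for $x\in\fR$ and $y\in\fL$. Thus $x\Omega\otimes y\Omega\mapsto xy\Omega$ identifies $\cH_R\otimes\cH_L$ with a subspace of $\cH$, the vacuum sector. Each chiral algebra, and each M\"obius group, acts on its own factor. We call $E$ the projection on this subspace.

For $x,x'\in\fR$, the operator $xQx'^\dagger$ lies in $\fR$ by \eqref{inner}. It equals $|x\Omega\rangle\langle x'\Omega|\otimes1$ on the vacuum sector and zero on its complement. These operators generate all of $B(\cH_R)\otimes1$, and the same holds for $\fL$. Therefore, with $\fL'$ the commutant of $\fL$,
\begin{equation}\label{sector}
E\in\fR\cap\fL,\qquad \fR E=\fL'E=B(\cH_R)\otimes1 .
\end{equation}
The data of the quench that will enter the distances are
\begin{equation}\label{sigma}
\sigma=\tr_{\cH_L}|E\Psi\rangle\langle E\Psi|=\begin{pmatrix}q&w^\dagger\\ w&\sigma'\end{pmatrix},\qquad \Psi^\perp=(1-E)\Psi,\qquad r=\|\Psi^\perp\|^2=1-\tr\sigma .
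\end{equation}
The blocks refer to $\mathbb C\Omega$ and its complement in $\cH_R$. The vector $w$ measures the coherence between having and not having a right-mover.

\subsection{The RDM for small cutoff}

Let $\phi$ be a fixed functional given by a trace class operator on $\cH$. The unit ball of $B(\cH)$ is weakly compact. Hence $\limsup\|\phi\|_{\cF(I_\e\times J_\e)}=|\phi(X)|$ for some weak limit point $X$ of contractions $X_\e\in\cF(I_\e\times J_\e)$, and it suffices to locate these limit points.

Suppose that both movers are outside. Then $X$ commutes with all compactly supported $e^{iT(f)}$ and $e^{i\bar T(f)}$. By \eqref{inner} it commutes with $Q\bar Q$, so $X\Omega$ is proportional to $\Omega$. Also, $X$ belongs to the algebra of a product of two half-lines, for which $\Omega$ is separating. So $X$ is a number, and
\begin{equation}\label{out}
\|\phi\|_{\cF(I_\e\times J_\e)}\to|\phi(1)| .
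\end{equation}
This argument applies to any family of diamonds whose two sides both escape to infinity.

Suppose now that only the right-mover is inside. Then $X$ commutes with $\fL$ by locality. Moreover, each $\fR(I)$ is eventually contained in $\cF(I_\e\times J_\e)$, and by the Kaplansky density theorem the contractions of $\bigcup_I\fR(I)$ are dense in those of $\fR$. We obtain
\begin{equation}\label{sandwich}
\|\phi\|_{\fR}\le\liminf_{\e\to0}\|\phi\|_{\cF(I_\e\times J_\e)}\le\limsup_{\e\to0}\|\phi\|_{\cF(I_\e\times J_\e)}\le\|\phi\|_{\fL'} .
\end{equation}
We will not need to know whether $\fR=\fL'$. Their agreement in the vacuum sector, Eq.~\eqref{sector}, is enough, and this is why rationality plays no role.

\subsection{The distances}\label{secDist}

We take two times with $|t_1-t_2|/\e\to\infty$ and write $U_i=U_{t_i}$. To each time we attach a subspace, a positive operator on it, a vector orthogonal to it, and a $*$-algebra:
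\begin{equation}
(\cH_i,\sigma_i,\Psi_i^\perp,\fA_i)=\begin{cases}\big(\cH_R,\ \sigma,\ \Psi^\perp,\ \bigcup_I\fR(I)\big)&\text{right-mover inside},\\[2pt] \big(\mathbb C\Omega,\ |\Omega\rangle\langle\Omega|,\ 0,\ \mathbb C\big)&\text{right-mover outside}.\end{cases}
\end{equation}
We define $q_i,w_i,\sigma_i',r_i$ as in \eqref{sigma}. The calculation uses only three properties, which we list because they will hold in the spin chain too.
\begin{itemize}
\item[(P1)] Up to $o(1)$ in norm, $\rho_A(t_i)$ is the restriction to $\cM$ of $U_i\big(\sigma_i+|\Psi_i^\perp\rangle\langle\Psi_i^\perp|\big)U_i^\dagger$.
\item[(P2)] For $x\in\fA_i$, the operator $\hat x=U_ixU_i^\dagger$ lies in $\cM$ up to $o(1)$ in norm. Every bounded operator $Y\oplus y$ on $\cH_i\oplus\mathbb C\Psi_i^\perp$ is the restriction of an element of the weak closure of $\fA_i$, whose adjoint restricts to $Y^\dagger\oplus\bar y$.
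\item[(P3)] For $j\ne i$, $U_i^\dagger U_j\to|\Omega\rangle\langle\Omega|$ weakly, and $\|xU_i^\dagger U_j\eta\|\to\|x\Omega\|\,\|\eta\|$ for all $x\in\fA_i$ and $\eta\in\cH$.
\end{itemize}
By \eqref{sector}, the functional $\omega_\Psi-\tr(\sigma\,\cdot)-\omega_{\Psi^\perp}$ vanishes on $\fL'$, so (P1) follows from \eqref{out} and \eqref{sandwich}. Property (P2) follows from \eqref{IJ} and \eqref{sector}. For (P3), note that $U_i^\dagger U_j=e^{-iHs}$ with $|s|\to\infty$. By scale covariance $H$ has absolutely continuous spectrum on $\Omega^\perp$, which gives the first claim. The second is \eqref{out} applied to $\omega_\eta-\|\eta\|^2\omega_\Omega$ and to the time translates of $x^\dagger x$.

Compressing $\sigma_i$ to a large finite-dimensional subspace changes it arbitrarily little in trace norm. We may thus assume that it is supported on finitely many orthonormal vectors $\xi_{i0}=\Omega,\xi_{i1},\xi_{i2},\dots$ of $\cH_i$. Let $\zeta_\alpha$ run over $\zeta_0=\Omega$ and $\zeta_{ik}=U_i\xi_{ik}$ with $k\ge1$. By (P3) these vectors are asymptotically orthonormal, and
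\begin{equation}\label{Sigma}
U_1\sigma_1U_1^\dagger-U_2\sigma_2U_2^\dagger=\sum_{\alpha,\beta}\Sigma_{\alpha\beta}|\zeta_\alpha\rangle\langle\zeta_\beta|,\qquad
\Sigma=\begin{pmatrix}q_1-q_2&w_1^\dagger&-w_2^\dagger\\ w_1&\sigma_1'&0\\ -w_2&0&-\sigma_2'\end{pmatrix}.
\end{equation}
Then (P1) and the triangle inequality give $2D_A\le\tr|\Sigma|+r_1+r_2+o(1)$.

We now construct an observable in $A$ that saturates this bound. Fix $\delta>0$. By (P2) and the Kaplansky theorem, $\fA_i$ contains contractions $x_{ik}$ and self-adjoint contractions $y_i$ that approximate $|\Omega\rangle\langle\xi_{ik}|\oplus0$ and $0\oplus1$. More precisely, they and their adjoints do so within $\delta$ on all the $\xi_{il}$ and on $\Psi_i^\perp$. The operators $y_i$, $1-x_{i0}$, and $x_{ik}$ with $k\ge1$ almost annihilate $\Omega$. By (P3), they also almost annihilate the vectors that belong to the other time. Setting
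\begin{equation}
z_0=\hat x_{10}+\hat x_{20}-1,\qquad z_{ik}=\hat x_{ik}\quad(k\ge1),
\end{equation}
we therefore have, up to errors $O(\delta)+o(1)$,
\begin{equation}
z_\alpha\zeta_\beta\simeq\delta_{\alpha\beta}\Omega,\quad z_\alpha^\dagger\Omega\simeq\zeta_\alpha,\quad z_\alpha U_j\Psi_j^\perp\simeq0,\quad \hat y_i\zeta_\alpha\simeq0,\quad \hat y_iU_j\Psi_j^\perp\simeq\delta_{ij}U_j\Psi_j^\perp .
\end{equation}
Consider the self-adjoint operator
\begin{equation}
X=\sum_{\alpha,\beta}(\operatorname{sgn}\Sigma)_{\alpha\beta}\,z_\alpha^\dagger z_\beta+\hat y_1-\hat y_2 ,
\end{equation}
which we may take in $\cM$. It acts approximately as $\operatorname{sgn}\Sigma$ on the $\zeta_\alpha$, as $+1$ on $U_1\Psi_1^\perp$, and as $-1$ on $U_2\Psi_2^\perp$. To make it a contraction we replace it by $g(X)$, with $g(x)=\max(-1,\min(1,x))$. The approximate eigenvectors are preserved, since $|g(x)-\lambda|\le|x-\lambda|$ for $|\lambda|\le1$. By (P1), the expectation values of $g(X)$ at the two times differ by $\tr|\Sigma|+r_1+r_2+O(\delta)+o(1)$. Letting $\delta\to0$ and removing the compression, we arrive at our main result,
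\begin{equation}\label{main}
\boxed{\ \lim D_A(t_1,t_2)=\tfrac12\big(\tr|\Sigma|+r_1+r_2\big).\ }
\end{equation}

The two terms have a simple meaning. The part of the excitation outside the vacuum sector is detected and located with certainty. The part inside the vacuum sector can interfere with the ground state, and it must be treated as a quantum state of the right-movers.

\subsection{Excitation as a sum of operators}

As in \cite{ZC}, we speak of regions I, II and III when the right-mover is inside at neither, one, or both of the two times. In region I the distance vanishes. In region II, with the right-mover inside at $t_1$, take $Y=\operatorname{diag}(-1,1)$ in the block form \eqref{Sigma}. In region III take $Y=\operatorname{diag}(0,1,-1)$. In both cases $\tr(Y\Sigma)+r_1+r_2=2(1-q)$. We have $\tr(Y\Sigma)\le\tr|\Sigma|$, with equality if $w=0$. Conversely, equality forces $Y\Sigma=|\Sigma|=\Sigma Y$, and so $w=0$. Hence, in regions II and III,
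\begin{equation}\label{bound}
\lim D_A(t_1,t_2)\ge1-q,\qquad\text{with equality if and only if } w=0 .
\end{equation}

If $\cO$ is a sum of quasiprimaries of equal dimension, $\Psi$ is an eigenvector of $L_0+\bar L_0$. Then $\sigma$ commutes with $L_0$. Since $\Omega$ is the only state of $\cH_R$ with $L_0=0$, we get $w=0$. This proves the trace distance formula of \cite{ZC} in every unitary CFT. Positivity of $\sigma$ also gives $w=0$ whenever $q=0$.

Equality can fail once derivatives are allowed, even if all terms have the same dimension. Every CFT contains the dimension four operator
\begin{equation}
\cO=\mu\,T\bar T+\nu\,\bar\partial^2\bar T .
\end{equation}
Its state lies in the vacuum sector, and the two terms have weights $1-q$ and $q$. Their left-moving parts belong to the same M\"obius representation and have wave functions $\chi_2$ and $\chi_4$. Since $|\langle\chi_2,\chi_4\rangle|^2=\Gamma(6)^2/[\Gamma(4)\Gamma(8)]=10/21$, the matrix $\sigma$ is $2\times2$ with $|w|^2=\frac{10}{21}q(1-q)$. Diagonalizing $\Sigma$ gives
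\begin{equation}
\lim D_A(t_1,t_2)=\begin{cases}0&\text{region I},\\[2pt] \sqrt{(1-q)^2+\frac{10}{21}q(1-q)}&\text{region II},\\[5pt] \sqrt{(1-q)^2+\frac{20}{21}q(1-q)}&\text{region III}.\end{cases}
\end{equation}
The distance exceeds the probability of finding a quasiparticle, and the two plateaus differ. The reason is that the left-mover keeps only an imperfect record of whether a right-mover was emitted.

\subsection{The effect of the cutoff: nearby times}

Suppose that the right-mover is inside at both times and that $(t_2-t_1)/\e$ has a finite limit $s$. We apply \eqref{sandwich} to $\phi=\omega_\Psi-\omega_{e^{-iHs}\Psi}$. Since $e^{-i\bar Ps}\in\fL$, we can replace $H$ by $P$ in both bounds.

Let $\cO$ have a definite holomorphic weight $h>0$, so that $\Psi=\chi_h\otimes e_h$. The upper bound is at most the norm of the difference of the two pure states $\Psi$ and $e^{-iPs}\Psi$. That norm is attained by an operator $X\otimes1$, which lies in $\fR$ by \eqref{inner}. The two bounds therefore coincide. As $\langle\chi_h,e^{-iks}\chi_h\rangle=(1+is/2)^{-2h}$, we find
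\begin{equation}\label{cross}
\boxed{\ D_A(t_1,t_2)=G_h\Big(\frac{t_1-t_2}\e\Big)+o(1),\qquad G_h(s)=\sqrt{1-\Big(1+\frac{s^2}4\Big)^{-2h}}.\ }
\end{equation}
This holds for primaries and descendants alike, and it does not depend on $\bar h$ or on the central charge. By \eqref{bound} it remains true when $|s|\to\infty$. Every sequence of values of $s$ has a subsequence with a finite or infinite limit, so the error is uniform for $t_1,t_2$ in compact subsets of $(a,b)$.

Consider next a sum of quasiprimaries of dimension $\Delta$. We write $\Psi=\sum_h\Psi_h$, where $\Psi_h$ has weights $(h,\Delta-h)$, and set $G_0=0$. By \eqref{sector}, both bounds in \eqref{sandwich} split into a contribution of $E\Psi$ and one of $\Psi^\perp$. On $\fL'$ there are no cross terms between different $E\Psi_h$, because $e^{i\theta\bar L_0}E\in\fL$. The vacuum sector thus contributes at most $\sum_h\|E\Psi_h\|^2G_h(s)$ to the distance. This value is attained in $\fR$, since $\fR E$ contains the projections on the holomorphic M\"obius representations of each weight, and we can use the optimal $X\otimes1$ in each of them. If the nonchiral terms all have the same spin, $\Psi^\perp$ has a single weight $h$ and the argument for \eqref{cross} applies to it. We get
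\begin{equation}\label{crosssum}
D_A(t_1,t_2)=\sum_h\|\Psi_h\|^2\,G_h\Big(\frac{t_1-t_2}\e\Big)+o(1).
\end{equation}

The condition on the spins is unnecessary when the two M\"obius groups lie in $\fR$ and $\fL$, because the vacuum sector argument then works on all of $\cH$. This is the case for $c,\bar c\le1$. There the Virasoro representations remain irreducible and inequivalent when restricted to diffeomorphisms fixing a point \cite{Weiner}. Inequivalence can fail for $c>2$ \cite{Weiner}, and we do not claim \eqref{crosssum} for several spins in a general theory.

\subsection{The effect of the cutoff: the orthogonality exponent}

Ref.~\cite{ZC} pointed out an analogy with Anderson orthogonality \cite{Anderson}. We now determine the corresponding exponent. Let $\cO$ be any operator with $q=0$, let $h$ be the smallest weight in \eqref{wave}, and fix $a<t<b$. We use
\begin{equation}\label{test}
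1-D_A(t)=\min_{X\in\cM,\ 0\le X\le1}\big[\omega_\Omega(X)+\omega_{\Psi(t)}(1-X)\big].
\end{equation}

For an upper bound we measure the energy near the quasiparticle. Fix $\alpha>1$. Choose a real $f$ of Gevrey class $\alpha$, supported in $(a-t,b-t)$ and equal to the translation vector field near $u=0$. Let $\Pi$ be the spectral projection on $|T(f)|\le\Lambda$. In appendix~\ref{app} we prove that, for all integers $n\ge1$ and for $1\le\Lambda\le1/\e$,
\begin{equation}\label{estimates}
\|T(f)^n\Omega\|\le(C_0n^\alpha)^n,\qquad \|\Pi S_\e\Psi\|\le C(\e\Lambda)^h .
\end{equation}
Take $n=\lceil h\log(1/\e)\rceil$ and $\Lambda=eC_0n^\alpha$. The first estimate gives $\|(1-\Pi)\Omega\|\le e^{-n}\le\e^h$. The observable $X=e^{-iPt}(1-\Pi)e^{iPt}$ belongs to $\cM$ and commutes with $\bar P$ and $\bar S_\e$. Inserting it in \eqref{test} yields $1-D_A(t)\le\e^{2h}+C^2(\e\Lambda)^{2h}$.

For a lower bound, let $B$ be a contraction that commutes with $\cM$. For every $X$ in \eqref{test},
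\begin{equation}
|\langle\Psi(t),B\Omega\rangle|\le|\langle\Psi(t),BX\Omega\rangle|+|\langle(1-X)\Psi(t),B\Omega\rangle|\le\sqrt{\omega_\Omega(X)}+\sqrt{\omega_{\Psi(t)}(1-X)} ,
\end{equation}
and so $1-D_A(t)\ge\frac12|\langle\Psi(t),B\Omega\rangle|^2$. We choose a $B$ that follows the left-mover. Take a contraction $B_0\in Z\cF(I_0\times J_0)Z^\dagger$, with $I_0$ at a positive distance to the left of $a$, and set $B=e^{-i\bar Pt}\bar S_\e B_0\bar S_\e^\dagger e^{i\bar Pt}$. It is localized in $I_0\times(-t+\e J_0)$, which is spacelike to $A$ for small $\e$. From \eqref{wave},
\begin{equation}
\langle\Psi(t),B\Omega\rangle=\sum_{h'\ge h}\e^{h'}W_{h'}(t+i\e),\qquad
W_{h'}(z)=\frac{2^{h'}}{\sqrt{\Gamma(2h')}}\int_0^\infty\! dk\,k^{h'-\frac12}e^{ikz}\big\langle e_{h'},(B_0\Omega)(k)\big\rangle .
\end{equation}
By cyclicity of the vacuum, we can choose $B_0$ such that $W_h\not\equiv0$. We then average $B_0$ over small translations of $u$ with a smooth weight. This multiplies $(B_0\Omega)(k)$ by a rapidly decreasing entire function, so $W_h$ stays nonzero and all $W_{h'}$ become continuous up to the real axis. Being holomorphic in the upper half-plane, $W_h$ cannot vanish on a real interval. After one more small translation of $B_0$ we thus have $W_h(t)\ne0$, and the overlap is $\e^h[W_h(t)+o(1)]$.

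Combining the two bounds, for every $\alpha>1$ there are constants $C_\pm>0$ such that, for small $\e$,
\begin{equation}\label{rate}
\boxed{\ C_-\,\e^{2h}\le1-D_A(t)\le C_+\,\e^{2h}\Big(\log\frac1\e\Big)^{2h\alpha}.\ }
\end{equation}
The constants depend on the theory, the operator and the geometry, but the exponent depends only on $h$.

Power laws for overlaps of RDMs are familiar from replica calculations \cite{Lashkari,Zhao,ZXMHC}, which suggest a fidelity $F\sim\e^h$. The general inequalities $F^2/2\le1-D\le F$ would then only place the exponent between $h$ and $2h$. Eq.~\eqref{rate} shows that it is $2h$, and that an energy measurement achieves it. Indeed, by \eqref{wave}, $\e^{2h}$ is the order of the probability that the right-mover is soft enough to hide among the vacuum fluctuations in $A$.

\section{Local operator quenches in spin chains}\label{secXY}

We consider the infinite XY chain
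\begin{equation}
H=-\sum_j\Big(\frac{1+\gamma}4\sigma_j^x\sigma_{j+1}^x+\frac{1-\gamma}4\sigma_j^y\sigma_{j+1}^y+\frac\lambda2\sigma_j^z\Big).
\end{equation}
In terms of the Jordan--Wigner Majorana modes $d_{2j-1},d_{2j}$ it describes free fermions \cite{LSM}, with Fock vacuum $\Omega$ and dispersion
\begin{equation}
\varepsilon(\varphi)=\sqrt{(\lambda-\cos\varphi)^2+\gamma^2\sin^2\varphi}.
\end{equation}
We set $H\Omega=0$ and exclude only the flat case $\lambda=0$, $|\gamma|=1$. The velocity $\varepsilon'$ is then piecewise analytic and takes each value on a set of measure zero.

Let $B(f)=\sum_mf_md_m/\sqrt2$, so that $\{B(f)^\dagger,B(f)\}=\|f\|^2$ and $\|B(f)\|\le\|f\|$. A quasiparticle with wave function $g(\varphi)$ is created by $c^\dagger(g)=B(f)$, where the Fourier transform of $(f_{2j-1},f_{2j})$ is $g(\varphi)$ times a unit Bogoliubov spinor. Time evolution multiplies $g$ by $e^{-i\varepsilon t}$. All our states have definite fermion parity. The spin and fermion RDMs of a block $A$ then agree, and we can take for $\cM$ the algebra of the Majorana modes in $A$.

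\subsection{An exact formula for linear insertions}

After the insertion of any linear combination of the $d_m$, the state is $\Psi(t)=B(f)\Omega$, with
\begin{equation}
f_m=\tfrac1{\sqrt2}\langle\Omega,d_m\Psi(t)\rangle,\qquad B(f)^\dagger\Omega=0,\qquad\|f\|=1 .
\end{equation}
For an even operator $X\in\cM$, these relations give
\begin{equation}\label{double}
\omega_{\Psi(t)}(X)-\omega_\Omega(X)=\omega_\Omega\big(\{B^\dagger,[X,B]\}\big).
\end{equation}
The modes outside $A$ drop out of the brackets, so we can take $B=B(f_A)$, with $f_A$ the restriction of $f$ to $A$. We define
\begin{equation}
p=\sum_{m\in A}|f_m|^2,\qquad\kappa=\sum_{m\in A}f_m^2 .
\end{equation}
Using $B^\dagger B=p-BB^\dagger$ and writing $\rho_0=\rho_{A,0}$, Eq.~\eqref{double} becomes
\begin{equation}\label{rdm}
\rho_A(t)=(1-p)\rho_0+B\rho_0B^\dagger+\big(BB^\dagger\rho_0+\rho_0BB^\dagger-B^\dagger\rho_0B\big).
\end{equation}

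Now rotate the Majorana modes of $A$ so that the real and imaginary parts of $f_A$ involve only two of them, $d_1$ and $d_2$. This preserves $p$ and $\kappa$. The double bracket in \eqref{double} annihilates every even monomial that does not contain both $d_1$ and $d_2$. If $N$ is an even monomial in the other modes, it maps $d_1d_2N$ to $2i\beta N$, where $\beta=2\operatorname{Im}(\bar f_1f_2)$. Hence
\begin{equation}
\rho_A(t)-\rho_0=\beta\,(id_2d_1)\otimes\rho' ,
\end{equation}
with $\rho'$ the ground state RDM of the other modes. Since $\beta^2=p^2-|\kappa|^2$, we obtain for every length and every time
\begin{equation}\label{exact}
D_A(t)=\sqrt{p^2-|\kappa|^2}.
\end{equation}
Two sums thus replace the exponentially large matrices that limited \cite{ZC} to seven sites. One can also deduce \eqref{exact} from the bounds of \cite{BMEL} for Gaussian states, which coincide when two correlation matrices differ by a matrix of rank two.

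The same derivation holds for the free Majorana CFT, where $\cM$ is generated by an increasing family of finite sets of modes. For $\cO=\mu\psi+\nu\bar\psi$ with $|\mu|^2+|\nu|^2=1$, Eq.~\eqref{exact} is valid at any finite cutoff, with
\begin{equation}
\begin{aligned}
p&=\frac\e\pi\int_a^b dx\Big[\frac{|\mu|^2}{\e^2+(x-t)^2}+\frac{|\nu|^2}{\e^2+(x+t)^2}\Big],\\
\kappa&=\frac\e\pi\int_a^b dx\Big[\frac{\mu^2}{(\e-i(x-t))^2}+\frac{\nu^2}{(\e+i(x+t))^2}\Big].
\end{aligned}
\end{equation}
This includes the passage of the quasiparticle through the endpoints. For $\nu=0$ and $a<t<b$ it gives
\begin{equation}
1-D_A(t)=\frac\e\pi\Big(\frac1{t-a}+\frac1{b-t}\Big)+O(\e^2),
\end{equation}
which is an independent check of \eqref{rate} at $h=\frac12$.

\subsection{The scaling limit}

We insert the operator near site $0$ and take $A=\{j:a\ell<j<b\ell\}$ with $a,b\ne0$. We set $t=\tau\ell$ and let $\ell\to\infty$. The quasiparticles that should be found in $A$ have momenta in
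\begin{equation}
K(\tau)=\{\varphi:\ a<\tau\varepsilon'(\varphi)<b\}.
\end{equation}
This is made precise by the usual asymptotic velocity argument of scattering theory. For a two-component wave function $F$ and real $y$, dominated convergence gives, in $L^2$,
\begin{equation}
\big(e^{i\varepsilon t}e^{iyj/\ell}e^{-i\varepsilon t}F\big)(\varphi)=e^{it[\varepsilon(\varphi)-\varepsilon(\varphi-y/\ell)]}F(\varphi-y/\ell)\to e^{iy\tau\varepsilon'(\varphi)}F(\varphi).
\end{equation}
The evolved position $j/\ell$ therefore converges to $\tau\varepsilon'$ in the strong resolvent sense. As $a$ and $b$ are not eigenvalues of the limit, the spectral projections converge strongly \cite{RS}:
\begin{equation}\label{velocity}
e^{i\varepsilon t}\,1_A\,e^{-i\varepsilon t}\to1_{K(\tau)} .
\end{equation}
So, up to $o(1)$ in norm, $e^{-iHt}c^\dagger(g)e^{iHt}$ is supported in $A$ if $g$ is supported in $K(\tau)$. It is supported outside $A$ if $g$ vanishes on $K(\tau)$.

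Let $\Psi$ be any normalized Fock vector of definite parity. This covers all even or odd polynomials in the $d_m$, for example $\sigma_0^z$ and $\sigma_0^x\sigma_1^x$, and the state need not be Gaussian. For $\tau_1\ne\tau_2$, let $\cH_i$ be the Fock space of the modes in $K(\tau_i)$, and let $\sigma_i$ be the reduction of $\Psi$ to it. Let $\fA_i$ consist of the polynomials in these modes, and set $\Psi_i^\perp=0$ and $U_i=e^{-iHt_i}$.

We check the three properties of section~\ref{secDist}. Property (P2) follows from \eqref{velocity} and the irreducibility of the Fock representation. Eq.~\eqref{velocity} also shows that weak limit points of contractions in $U_i^\dagger\cM U_i$ commute with the Klein-transformed modes outside $K(\tau_i)$. They thus lie in $B(\cH_i)\otimes1$, where $\omega_\Psi-\tr(\sigma_i\,\cdot)$ vanishes, and this is (P1). Finally, $e^{i\varepsilon s}g\to0$ weakly as $|s|\to\infty$, by the Riemann--Lebesgue lemma. Hence $e^{-iHs}\to|\Omega\rangle\langle\Omega|$ weakly and $c(g)e^{-iHs}\eta\to0$, and normal ordering $x^\dagger x$ gives (P3).

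We conclude that \emph{Eq.~\eqref{main} holds in the XY chain, critical or gapped, with $r_i=0$ and with $\sigma_i$ the state of the modes in $K(\tau_i)$.}

\subsection{Schatten distances and R\'enyi entropies}

For a linear insertion, $\Psi=c^\dagger(g)\Omega$, we can also treat the normalized Schatten distances and the excess R\'enyi entropies,
\begin{equation}
D_A^{(n)}(t_1,t_2)=\Big(\frac{\tr|\rho_A(t_1)-\rho_A(t_2)|^n}{2\tr\rho_0^n}\Big)^{1/n},\qquad \Delta S_A^{(n)}(t)=\frac1{1-n}\log\frac{\tr\rho_A^n(t)}{\tr\rho_0^n}.
\end{equation}
Since $\tr\rho_0^n\to0$ at criticality, the errors must be small compared with the Schatten norm $\|\rho_0\|_n$.

By \eqref{velocity}, the number $p$ at time $t_i$ tends to
\begin{equation}
p_i=p(\tau_i),\qquad p(\tau)=\int_{K(\tau)}\frac{d\varphi}{2\pi}|g(\varphi)|^2 .
\end{equation}
The operator $B$ in \eqref{rdm} equals $c^\dagger(e^{-i\varepsilon t_i}1_{K(\tau_i)}g)+o(1)$. For $\tau_1\ne\tau_2$ these two wave functions are asymptotically orthogonal. Orthonormalizing the real and imaginary parts of the two vectors $f_A$, we get canonical fermion modes $b_1,b_2$ in $A$ with $B=\sqrt{p_i}\,b_i^\dagger+o(1)$ and $\tr(\rho_0b_i^\dagger b_i)\to0$. A mode with $p_i=0$ is simply omitted.

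The state $\varrho=\rho_0^n/\tr\rho_0^n$ is Gaussian, with the same eigenmodes as $\rho_0$. Each occupation or vacancy probability $x$ is replaced by $x^n/[x^n+(1-x)^n]\le2x$. Therefore $\nu_i=\tr(\varrho\,b_i^\dagger b_i)\le2\tr(\rho_0b_i^\dagger b_i)\to0$. For $1\le n\le2$, H\"older's inequality gives $\|b_i\varrho^{1/n}\|_n\le\nu_i^{1/2}$. For $n\ge2$ we use the Araki--Lieb--Thirring inequality, $\tr(XYX)^{n/2}\le\tr(X^nY^{n/2})$ for positive $X,Y$ \cite{Araki}, which gives $\|b_i\varrho^{1/n}\|_n\le\nu_i^{1/n}$. In both cases $\|b_i\rho_0\|_n=o(\|\rho_0\|_n)$.

We can thus drop the bracket in \eqref{rdm}, and replace $\rho_0$ by its compression $\tilde\rho$ to the subspace where both modes are empty:
\begin{equation}
\rho_A(t_i)=(1-p_i)\tilde\rho+p_i\,b_i^\dagger\tilde\rho\,b_i+o(\|\rho_0\|_n).
\end{equation}
The operators $\tilde\rho$, $b_1^\dagger\tilde\rho b_1$ and $b_2^\dagger\tilde\rho b_2$ have orthogonal supports and the same spectrum. For real $n\ge1$ we obtain
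\begin{equation}\label{Schatten}
D_A^{(n)}(t_1,t_2)\to\Big(\frac{p_1^n+p_2^n+|p_1-p_2|^n}2\Big)^{1/n},\qquad D_A(t_1,t_2)\to\max(p_1,p_2),
\end{equation}
and for $n>1$
\begin{equation}
\Delta S_A^{(n)}(t)\to\frac1{1-n}\log\big[p(\tau)^n+(1-p(\tau))^n\big].
\end{equation}
The last formula is the R\'enyi version of the ansatz of \cite{EM,GE}.

\subsection{The critical Ising and XX chains}

The critical Ising chain has $\varepsilon=2|\sin(\varphi/2)|$, and the XX chain in zero field has $\varepsilon=|\cos\varphi|$. A single Majorana mode has $|g|=1$. In both chains its velocity $\varepsilon'$ then has the density $1/(\pi\sqrt{1-\varepsilon'^2})$. In the geometry of \cite{ZC}, where $a=1$ and $b=2$, this gives
\begin{equation}
p(\tau)=\begin{cases}0&\tau\le1,\\[2pt] \frac1\pi\arccos\frac1\tau&1\le\tau\le2,\\[2pt] \frac1\pi\big(\arcsin\frac2\tau-\arcsin\frac1\tau\big)&\tau\ge2.\end{cases}
\end{equation}
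The data of \cite{ZC} left it unclear whether the actual chains approach the CFT plateau $1/2$ as $\ell$ grows. They do not: the limiting trace distance has its maximum $1/3$ at $\tau=2$. With a linearized dispersion $p(\tau)$ takes only the values $0$ and $1-q$, and \eqref{Schatten} reduces to the result of \cite{ZC}.

\section{Operator insertion inside the interval}\label{secIn}

The spin chain formulas already allow $a<0<b$. In the CFT this geometry produces two new situations. When only the left-mover is inside, we exchange the chiralities in section~\ref{secChiral}. When both movers are inside, we take $\cH_i=\cH$, $\sigma_i=|\Psi\rangle\langle\Psi|$ and $\Psi_i^\perp=0$, and we let $\fA_i$ be the union of all local algebras. Then (P1) is trivial, and (P3) follows from \eqref{out} as before. The weak closure of $\fA_i$ contains $xQ\bar Qx'^\dagger=|x\Omega\rangle\langle x'\Omega|$ for all local $x,x'$. It is therefore $B(\cH)$, which gives (P2). Hence \eqref{main} holds for every position of the two movers at the two times.

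For nearby times with both movers inside, the same density argument shows that the distance tends to that of the two pure states. For an operator of scaling dimension $\Delta$ we get
\begin{equation}
D_A(t_1,t_2)=G_\Delta\Big(\frac{t_1-t_2}\e\Big)+o(1).
\end{equation}
For an operator with weights $(h,\bar h)$, the index of the crossover function is thus the total weight of the movers contained in $A$.

\section{Conclusions and discussions}\label{secCon}

We have calculated the subsystem trace distance after a local operator quench for any local operator in any unitary two-dimensional CFT. The probabilistic quasiparticle picture of \cite{ZC} is exact precisely when the right-moving state has no coherence with the vacuum. Otherwise it must be replaced by \eqref{main}. The crossover at nearby times and the orthogonality exponent both measure the conformal weight, which does not appear in the plateau $1-q$. The formula \eqref{main} also describes XY chains without any linearization of the dispersion.

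Our limits are taken at fixed central charge. They apply to holographic CFTs at any finite $c$, but they do not describe the regime in which $c\to\infty$ is taken first. We have not treated Schatten distances with $n>1$ in irrational theories, nor lattice insertions such as $\sigma^x$ that carry an infinite fermionic string. It remains to be understood whether the logarithm in \eqref{rate} is needed in some theories, and whether \eqref{crosssum} holds for operators with several spins when $c>1$.

\appendix

\section{Estimates for the smeared stress tensor}\label{app}

We prove the two bounds in \eqref{estimates}.

\subsection{Moments in the vacuum}

A Gevrey function of class $\alpha$ has $|f_m|\le Ce^{-2\beta|m|^{1/\alpha}}$ for some $\beta>0$. Iterating \eqref{EB} gives
\begin{equation}
\|L_{m_1}\cdots L_{m_n}\Omega\|\le C^n\Big(1+\sum_i|m_i|\Big)^n\prod_i(1+|m_i|)^{3/2}.
\end{equation}
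We use $x^n\le(\alpha n/\beta)^{\alpha n}e^{\beta x^{1/\alpha}}$ and the subadditivity of $x^{1/\alpha}$. The sums over the $m_i$ then factorize:
\begin{equation}
\|T(f)^n\Omega\|\le e^\beta\Big(\frac{\alpha n}\beta\Big)^{\alpha n}\Big[C\sum_m|f_m|(1+|m|)^{3/2}e^{\beta|m|^{1/\alpha}}\Big]^n\le(C_0n^\alpha)^n .
\end{equation}

\subsection{Low energies in the excited state}

Let $\mathcal U$ be the unital $*$-algebra generated by the $T(g)$, with $g$ smooth on the circle and vanishing near $u=0$. We first show that
\begin{equation}\label{bounded}
\sup_{0<y\le1}\|R\,S_y\xi\|<\infty\qquad\text{for all $R\in\mathcal U$ and all finite-energy $\xi$.}
\end{equation}
In the coordinate $z=-1/u$ we have $g=G(z)\partial_z$, with $G$ compactly supported. Thus $S_y^\dagger T(g)S_y=T(g^y)$ with $g^y=yG(z/y)\partial_z$, and integration by parts gives
\begin{equation}\label{class}
|g^y_m|\le C_N\,y^2(1+y|m|)^{-N}\qquad\text{for every }N .
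\end{equation}
The class of families obeying \eqref{class} is stable under restriction to $m\ge0$ or to $m<0$. It is also stable under commutators, because $\sum_l|2l-m|\,|g^y_l|\,|g'^y_{m-l}|$ obeys the same bound. The central terms are bounded, since $\sum_m|m|^3|g^y_m||g'^y_{-m}|=O(1)$.

We claim that $\langle\xi',T(g_1^y)\cdots T(g_n^y)\xi\rangle$ is bounded in $y$ for all such families and all finite-energy $\xi,\xi'$. We use induction on $n$. The modes $m\ge0$ of the last factor turn $\xi$ into a finite sum of finite-energy vectors with bounded coefficients. The modes $m<0$ can be commuted to the left, where they act on $\xi'$ in the same way. Every commutator produces a shorter product of the same type. This proves the claim, and applying it to $R^\dagger R$ gives \eqref{bounded}.

By the choice of $f$, we have $P-T(f)\in\mathcal U$. Also $[T(f),\mathcal U]\subset\mathcal U$. Moving all factors of $T(f)$ to the left, we find on smooth vectors
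\begin{equation}\label{order}
P^N=\sum_{j=0}^NT(f)^jR_j,\qquad R_j\in\mathcal U .
\end{equation}

Now take one term $\xi=\chi_h\otimes e_h$ of \eqref{wave} and an integer $N>h$, and set $\Phi(y)=y^{-h}\Pi S_y\xi$. The wave function of $y^{-h}S_y\xi$ depends on $y$ only through $e^{-yk}$, so $\Phi^{(j)}(y)=y^{-h}\Pi(-P)^jS_y\xi$. Dropping $\Pi$ gives the first of the following bounds. Eqs.~\eqref{bounded} and \eqref{order}, with $\|\Pi T(f)^j\|\le\Lambda^j$, give the second:
\begin{equation}
\|\Phi^{(j)}(y)\|\le Cy^{-h-j},\qquad\|\Phi^{(N)}(y)\|\le C\Lambda^Ny^{-h}\qquad(0<y\le1).
\end{equation}
Taylor's formula around $y_0=1/\Lambda\ge\e$ then yields
\begin{equation}
\|\Phi(\e)\|\le\sum_{j<N}y_0^j\|\Phi^{(j)}(y_0)\|+\int_\e^{y_0}dy\,y^{N-1}\|\Phi^{(N)}(y)\|\le C'\Lambda^h .
\end{equation}
Hence $\|\Pi S_\e\xi\|\le C'(\e\Lambda)^h$. Since $\e\Lambda\le1$, the smallest weight dominates the finite sum in \eqref{wave}. This is the second bound in \eqref{estimates}.

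\end{document}
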